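\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{MainTheo}{Theorem}
\newtheorem{MainCor}[MainTheo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{frontmatter}
\title{Generating ranks of orthogonal and exceptional Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
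We determine which Grassmannians of split spherical buildings of rank at least $3$ over $\overline{\FF}_p$, $p$ odd, are finitely generated. All of them have a finite-dimensional universal embedding, but exactly nine, among them $E_{6,4}$, have infinite generating rank. So the generating rank of a Grassmannian need not equal its embedding rank. For the orthogonal Grassmannians below the Witt index we prove that the two ranks do agree, over every field of characteristic not $2$, and we compute them.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Gamma$ be a point-line geometry. A \emph{subspace} of $\Gamma$ is a set of points which contains every line it meets twice. The \emph{generating rank} $\gr(\Gamma)$ is the least size of a set of points lying in no proper subspace. An \emph{embedding} of $\Gamma$ is an injection of its points onto a spanning subset of a projective space $\PG(M)$ which takes lines onto lines. The supremum of the dimensions $\dim(M)$ is the \emph{embedding rank} $\er(\Gamma)$. An embedding is \emph{universal} if every embedding is a quotient of it. We always have
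\begin{equation}\label{basic}
\er(\Gamma)\leq\gr(\Gamma).
\end{equation}

Let $G$ be a split simply connected simple group of type $X_n$ over a field $\KK$, with Bourbaki's numbering of the nodes. The \emph{Grassmannian} $X_{n,k}(\KK)$ has as points the vertices of type $k$ of the building of $G$. A line consists of the vertices of type $k$ of the chambers of a $k$-panel. We always assume $n\geq3$.

Let $V$ be an $N$-dimensional $\KK$-space with a non-degenerate quadratic form $q$ of Witt index $n\geq 2$ and bilinearization $b$. The \emph{orthogonal $k$-Grassmannian} $\cQ_k(V)$ has as points the totally singular $k$-subspaces. For $k<n$ a line consists of the points lying between a $(k-1)$-space and a totally singular $(k+1)$-space. For $k=n$ it consists of the points containing a totally singular $(n-1)$-space. When $(N,k)=(2n,n-1)$ this geometry belongs to a pair of nodes of $D_n$, and we leave that case aside.

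Cardinali, Giuzzi and Pasini \cite{CGP1} computed the dimension of the Grassmann embedding of $\cQ_k(V)$ in $\PG(\bigwedge^kV)$ and asked when such embeddings are universal. The usual way to prove universality is to exhibit a generating set of the right size. This leads to the question studied here: does equality hold in \eqref{basic} for Grassmannians?

\subsection{A survey of known results}

Equality holds for the Grassmannians generated by an apartment \cite{BB,CS}. These include $A_{n,k}$, the half-spin geometries and, if $\ch(\KK)\ne2$, also $B_{n,n}$. If $\ch(\KK)\neq2$ it holds, with finite ranks, for $C_{n,k}$ \cite{Bl,BC} and for $F_{4,4}$ \cite{DSV}. It also holds for Hermitian Grassmannians with $k<n$ and $|\KK|>4$ \cite{BC,CGP2}. Exceptional long root geometries are treated in \cite{DSV}.

Less is known for quadratic forms. For $n>2$ one has $\gr(\cQ_2(V))=\binom N2$ over finite prime fields \cite{Co} and over $\FF_4,\FF_8,\FF_9$ \cite{CGP2}. For $2<k<n$ we know of no determination of $\gr(\cQ_k(V))$. For $N>2n$ and $\ch(\KK)\ne2$ it is proved in \cite{CGP2} that $\gr(\cQ_n(V))\leq 2^n$, and equality is left open when $N>2n+2$. Smith and V\"olklein \cite{SV} discovered that derivations of $\KK$ can enlarge an embedding; see also \cite{CGP4}. Pasini \cite{Pa} has recently described the universal embeddings of $B_{n,2}(\KK)$ and $D_{n,2}(\KK)$ in these terms.

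Strict inequality in \eqref{basic} is known for some geometries of \emph{flags}. The point-hyperplane geometry of a projective space is not generated over a proper subfield \cite{BP}, and over $\overline{\FF}_p$ it has infinite generating rank \cite{CGP3}. That geometry has no universal embedding when $\KK$ has a non-trivial automorphism, whereas every Grassmannian has one (Kasikova and Shult \cite{KS}; see \cite[\S2]{Pa}). We know of no earlier example of a Grassmannian of rank at least $3$ with $\er(\Gamma)<\gr(\Gamma)$.

\subsection{The main results of this paper}

Consider the following nine types:
\begin{equation}\label{nine}
E_{6,4},\quad E_{7,4},\quad E_{7,5},\quad E_{8,3},\quad E_{8,4},\quad E_{8,5},\quad E_{8,6},\quad F_{4,2},\quad F_{4,3}.
\end{equation}

\begin{MainTheo}\label{T1}
Let $p$ be odd and $\Gamma=X_{n,k}(\overline{\FF}_p)$. Then $\er(\Gamma)$ is finite. The generating rank $\gr(\Gamma)$ is infinite if and only if $X_{n,k}$ occurs in \eqref{nine}.
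\end{MainTheo}

The obstruction behind this theorem exists in every characteristic, and also over finite fields.

\begin{MainTheo}\label{T2}
Let $X_{n,k}$ occur in \eqref{nine}.
\begin{enumerate}
\item If $\KK$ is a separable quadratic extension of $\KK_0$, then $X_{n,k}(\KK_0)$ does not generate $X_{n,k}(\KK)$.
\item If $\KK$ is algebraically closed, then $X_{n,k}(\KK)$ is not finitely generated.
\end{enumerate}
\end{MainTheo}

For quadratic forms the answer to our question is positive. Let $\Omega$ be the $\KK$-space of K\"ahler differentials of $\KK$ over its prime field, and let $r=\dim(\Omega)$. Put
\[
M_k=\bigoplus_{j\geq0}\ {\textstyle\bigwedge^{k-2j}}V\otimes \mathrm{Sym}^j\Omega,\qquad g(N,k)=\dim(M_k).
\]
For finite $r$, the number $g(N,k)$ is the coefficient of $x^k$ in $(1+x)^N/(1-x^2)^r$.

\begin{MainTheo}\label{T3}
Let $\ch(\KK)\neq2$.
\begin{enumerate}
\item If $1\le k<n$ and $(N,k)\ne(2n,n-1)$, then $\cQ_k(V)$ has an embedding in $\PG(M_k)$ which covers the Grassmann embedding, and
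\[\gr(\cQ_k(V))=\er(\cQ_k(V))=g(N,k).\]
\item If $N>2n$, then $\gr(\cQ_n(V))=2^n$.
\end{enumerate}
\end{MainTheo}

A universal embedding exists by \cite{KS}, so Part 1 has the following consequence.

\begin{MainCor}
In Part 1 of Theorem~\ref{T3}, if $r$ is finite then the embedding in $\PG(M_k)$ is universal. For $k>1$, the Grassmann embedding is universal if and only if $r=0$.
\end{MainCor}

\begin{remark}
We do not treat characteristic $2$ in Theorems~\ref{T1} and~\ref{T3}. Nor do we decide whether \eqref{basic} can be strict for a finite Grassmannian of rank at least $3$.
\end{remark}

\paragraph{Structure of the paper}
Section~\ref{prel} contains two lemmas on flags. Theorem~\ref{T3} is proved in Section~\ref{orth}. Theorem~\ref{T2} is proved in Section~\ref{exc}, which can be read independently. Section~\ref{clos} completes the proof of Theorem~\ref{T1}.

\section{Preliminaries}\label{prel}

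Let $E$ be a $\KK$-space with basis $(x_i)$ and dual basis $(a_i)$. The points of the geometry $\cF(E)$ are the flags $(x,a)$ with $x\in E$, $a\in E^*$ and $a(x)=0$, where $x$ and $a$ are non-zero and taken up to scalars. A line is obtained by fixing one entry and letting the other run through a $2$-space. For $t\neq0$ put
\[c_{ij}(t)=(x_i+tx_j,\ ta_i-a_j).\]

\subsection{Flags of a plane}

Let $\dim(E)=3$ and let $S$ be a subspace of $\cF(E)$. Call a point or a line of $\PG(E)$ \emph{full} if all flags on it belong to $S$. Two such flags suffice. Hence the join of two full points is full, and so is the meet of two full lines.

\begin{lemma}\label{plane}
\begin{enumerate}
\item Suppose that $x_1,x_2,x_3$ are full and that, for two of the three pairs $\{i,j\}$, the subspace $S$ contains $c_{ij}(1)$ or $c_{ij}(-1)$. Then there is a subfield $\LL$ of $\KK$ such that, for all $i\ne j$, we have $c_{ij}(t)\in S$ if and only if $t\in\LL$.
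\item Suppose that $x_2,x_3,a_1,a_3$ are full and $c_{23}(-1),c_{13}(1)\in S$. Then $(x_1,a_2)\in S$ if and only if $c_{12}(1)\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part 1, $c_{ij}(t)\in S$ exactly when $x_i+tx_j$ is full. The full elements form a subplane containing $x_1,x_2,x_3$ and a point $x_1\pm x_2\pm x_3$. Such a subplane is $\PG(2,\LL)$ for a subfield $\LL$.

In Part 2, the point $x_2-x_3$ and the line $a_1-a_3$ are full. Project the line $a_3$ onto $a_1-a_3$ from $x_3$, and project back from $x_2-x_3$. This sends $x_1\mapsto x_1+x_3\mapsto x_1+x_2$. So $x_1$ is full if and only if $x_1+x_2$ is full, which is the claim.
\end{proof}

\subsection{Tangent flags}

The next lemma constructs the derivative of a polynomial. We shall use it both for quadratic forms and for $E_7$.

\begin{lemma}\label{horner}
Let $\LL$ be a subfield of $\KK$. Consider the pairs $(x,a)\in\KK^4\times(\KK^4)^*$ such that $a(x)=0$ and $x$ has first coordinate $1$. Let $\cA$ be a set of such pairs with the following properties.
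\begin{enumerate}
\item[(A1)] For each $x$, the forms $a$ with $(x,a)\in\cA$ make up a vector space.
\item[(A2)] If $i>1$ and the $i$-th coordinate of $a$ is $0$, then membership of $(x,a)$ in $\cA$ does not depend on the $i$-th coordinate of $x$.
\item[(A3)] $\cA$ contains all pairs in which $a$ has coordinates in $\LL$.
\item[(A4)] $((1,t,y,ty),(ty,-y,-t,1))\in\cA$ for all $t,y\in\KK$.
\end{enumerate}
Then for all $t\in\KK$ and $f\in\LL[T]$ we have
\[\big((1,t,f(t),0),\ (tf'(t)-f(t),-f'(t),1,0)\big)\in\cA .\]
In particular $((1,t,0,0),(t,-1,0,0))\in\cA$ whenever $t$ is separable algebraic over $\LL$.
\end{lemma}
\begin{proof}
The case $f=0$ follows from (A3). It suffices to pass from $f$ to $h=f+c$, where $c\in\LL$, and to $h=Tf$. Put $x=(1,t,f(t),h(t))$ and let $a$ be the form displayed for $f$. Then $(x,a)\in\cA$ by (A2). The form $(th'(t)-h(t),-h'(t),0,1)$ equals
\[a+(-c,0,-1,1)\qquad\text{or}\qquad ta+(tf(t),-f(t),-t,1),\]
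respectively. So it is paired with $x$ in $\cA$, by (A1) and (A3) or (A4). Now change the third coordinate of $x$ to $h(t)$, add the form $(0,0,1,-1)$, and change the fourth coordinate of $x$ to $0$. This gives the claim for $h$.

For the last statement, let $f$ be the minimal polynomial of $t$ and subtract $(0,0,1,0)$.
\end{proof}

\section{Orthogonal $k$-Grassmannians}\label{orth}

In this section $\ch(\KK)\neq2$, and $k<n$ except in the proof of Part 2 of Theorem~\ref{T3}. We regard $\cQ_0(V)$ as a single point. Fix $B\subseteq\KK$ such that $(dt)_{t\in B}$ is a basis of $\Omega$. In characteristic $0$ the set $B$ is a transcendence basis, and in characteristic $p$ we have $\KK=\KK^p(B)$ \cite[Theorem 26.5]{Ma}.

\subsection{The embedding}

Let $(b_{ij})$ be the Gram matrix of $b$ in some basis. For vectors $u,v$ with coordinates $u_i,v_j$ put
\[\omega(u,v)=\sum_{i,j}u_i\left(b_{ij}\,dv_j+\tfrac12 v_j\,db_{ij}\right)\in\Omega .\]
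This map is biadditive and linear in $u$, and
\[\omega(u,cv)=c\,\omega(u,v)+b(u,v)\,dc,\qquad \omega(u,v)+\omega(v,u)=d\,b(u,v).\]
So it is bilinear and alternating on every totally singular subspace. For vectors $v_1,\dots,v_k$ in such a subspace define, as in Wick's formula,
\[\Phi(v_1,\dots,v_k)=\sum_J\mathrm{sgn}(J)\ \bigwedge_{i\notin J}v_i\otimes\mathrm{Pf}\big(\omega(v_i,v_j)\big)_{i,j\in J}\ \in M_k .\]
Here $J$ runs over the subsets of $\{1,\dots,k\}$ of even size, and $\mathrm{sgn}(J)$ is the sign of the corresponding shuffle. On each totally singular subspace $\Phi$ is multilinear and alternating. Its component in $\bigwedge^kV$ is $v_1\wedge\dots\wedge v_k$. Hence $\Phi$ embeds $\cQ_k(V)$ in the span $M_k'$ of its values, and covers the Grassmann embedding.

\begin{lemma}\label{span}
We have $M'_k=M_k$. Consequently $\er(\cQ_k(V))\geq g(N,k)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{CGP1}, the image of the Grassmann embedding spans $\bigwedge^kV$. By induction on $k$, it is therefore enough to show $\Omega\cdot M'_{k-2}\subseteq M'_k$.

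Let $Z$ be an ordered basis of a totally singular $(k-2)$-space. Let $(e,f)$ and $(e',f')$ be mutually orthogonal hyperbolic pairs in $Z^\perp$. Then
\[\Phi(Z,\,e+te',\,f'-tf)=F_0+tF_1+t^2F_2-dt\cdot\Phi(Z),\]
where the $F_i$ do not depend on $t$, $F_0=\Phi(Z,e,f')$ and $F_2=\Phi(Z,e',-f)$. Taking $t=1$ gives $F_1\in M'_k$. Hence $dt\cdot\Phi(Z)\in M'_k$ for all $t$.
\end{proof}

\subsection{Cups and diagrams}

Let $H$ be the hyperbolic space with hyperbolic pairs $(e_i,f_i)$, $1\leq i\leq n$. We call the $e_i$ and $f_i$ \emph{coordinate vectors}. Choose $x_i\in\{e_i,f_i\}$ and let $a_i$ be the other vector of the pair. Then $(x,a)\mapsto\la x,a\ra$ maps $\cF(\la x_1,\dots,x_n\ra)$ into $\cQ_2(H)$, taking lines onto lines.

The image of $c_{ij}(t)$, for any choice of the $x_i$, is a \emph{cup} on the indices $i,j$. Its \emph{parameter} $t$ is read up to sign and inversion. The cup is \emph{dotted} if $(x_i,x_j)$ is $(e_i,f_j)$ or $(f_i,e_j)$. A \emph{diagram} is a totally singular subspace spanned by cups and coordinate vectors on pairwise disjoint sets of indices. A $k$-dimensional diagram uses $k$ indices, so at least one index is unused.

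If the independent vectors $u_1,u_2,\ldots\in\la e_1,\dots,e_n\ra$ involve exactly the indices in $J$, we write $[u_1,u_2,\dots]$ for the sum of their span and its annihilator in $\la f_j:j\in J\ra$. For instance, $[e_1+e_2]$ is the cup $\la e_1+e_2,f_1-f_2\ra$.

Let $V\supseteq H$. A subspace $S$ of $\cQ_k(V)$ is \emph{saturated} if it contains every point which contains a coordinate vector. We use two remarks throughout.

First, if $Z$ is totally singular, the points of $S$ containing $Z$ form a subspace of $\cQ_{k-\dim Z}(Z^\perp/Z)$. So we may keep part of a diagram fixed and work with the remaining indices.

Second, let $S$ be saturated, let $u$ be a coordinate vector and let $Y+\la v,u\ra$ be totally singular of dimension $k+1$, with $\dim(Y)=k-1$. Then $Y+\la v+cu\ra\in S$ if and only if $Y+\la v\ra\in S$. We call this step \emph{dropping} $u$.

\begin{lemma}\label{local}
Let $S$ be a saturated subspace of $\cQ_k(H)$, with $k=3$ in Part 1 and $k=4$ in Parts 2 and 3.
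\begin{enumerate}
\item $[e_1+e_2+e_3]\in S$.
\item $[e_1+e_2,\,e_3+e_4]\in S$ if and only if $[e_1+e_2+e_3,\,e_3+e_4]\in S$.
\item Suppose that $S$ contains $[e_2+e_3,\,e_1-e_5]$ and $[e_2+e_3,\,e_4+e_5]$. Then $[e_1+e_2,\,e_3+e_4]\in S$ if and only if $[e_1+e_3,\,e_2-e_4]\in S$.
\end{enumerate}
The same holds after any monomial change of hyperbolic basis.
\end{lemma}
\begin{proof}
(1) Put $u=e_1+e_2+e_3+e_4$ and let $\{i,j,h,l\}=\{1,2,3,4\}$. Dropping $f_l$ shows that $\la e_i+e_j,f_i-f_j,f_h-f_l\ra\in S$. The same holds with $e_h+e_l$ as first vector, hence also with $u$. This gives three points of $S$ in the plane of $\cQ_3(H)$ formed by the $3$-spaces between $\la u\ra$ and $[u]$. They are not collinear, because $\ch(\KK)\neq2$. So $\la u,f_1-f_2,f_2-f_3\ra\in S$, and we drop $e_4$.

(2) Work modulo $Z=\la e_3+e_4,f_1-f_2\ra$, with
\[(x_1,x_2,x_3)=(e_1+e_2,\,e_3,\,e_5),\qquad (a_1,a_2,a_3)=(f_2,\,f_3-f_4,\,f_5).\]
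By saturation, $x_2,x_3,a_1,a_3$ are full. Dropping $f_2$, respectively $e_4$, shows that $c_{23}(-1)$ and $c_{13}(1)$ lie in $S$. Apply Lemma~\ref{plane}(2).

(3) Work modulo $Z=\la e_1+e_2+e_3,f_2-f_3+f_4\ra$, with
\[(x_1,x_2,x_3)=(e_3+e_4,\,e_1,\,e_5),\qquad (a_1,a_2,a_3)=(f_4,\,f_1-f_2,\,f_5).\]
Again $x_2,x_3,a_1,a_3$ are full. After dropping $f_4$, respectively $e_1$, the points $c_{23}(-1)$ and $c_{13}(1)$ become $[e_2+e_3+e_1,\,e_1-e_5]$ and $[e_4+e_5+e_3,\,e_3+e_2]$. They lie in $S$ by Part 2. So Lemma~\ref{plane}(2) applies to
\[(x_1,a_2)=[e_1+e_2+e_3,\,e_3+e_4]\quad\text{and}\quad c_{12}(1)=[e_1+e_3+e_2,\,e_2-e_4].\]
Now use Part 2 on both points.
\end{proof}

\begin{lemma}\label{diag}
The $k$-dimensional diagrams generate $\cQ_k(H)$.
\end{lemma}
\begin{proof}
Let $S$ be the subspace they generate. It is saturated, by induction on $k$, and it is invariant under monomial isometries. Together with
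\[\tau:\ e_2\mapsto e_2+e_3,\quad f_3\mapsto f_3-f_2,\]
these isometries generate $\mathrm O(H)$, which is transitive on $\cQ_k(H)$. Also, $\tau^{-1}$ is monomially conjugate to $\tau$. So it suffices to show that $\tau X\in S$ for every diagram $X$.

We may disregard the summands of $X$ which involve neither $2$ nor $3$. If one of these two indices is unused, drop $e_3$ or $f_2$. If only the indices $2$ and $3$ remain, then $\tau X$ is a diagram.

Otherwise we use monomial isometries commuting with $\tau$; one of them interchanges the indices $2$ and $3$. They reduce $X$ to $[e_1+e_2]+\la e_3\ra$, or $[e_1+e_2]+\la f_3\ra$, or $[e_1+e_2,e_3+e_4]$. The first is fixed by $\tau$. The other two are covered by Parts 1 and 2 of Lemma~\ref{local}.
\end{proof}

\begin{lemma}\label{field}
Let $n=3$ and $V=H\perp\la z\ra$ with $q(z)=1$. Let $S$ be a saturated subspace of $\cQ_2(V)$. Suppose that $S$ contains all cups with parameter $1$ and, for each $t\in B$, a cup with parameter $t$. Then $S$ contains all cups.
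\end{lemma}
\begin{proof}
Identify $H$ with $\bigwedge^2\KK^4$, carrying the form $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$, so that the coordinate vectors are the $x_{ij}=x_i\wedge x_j$ up to sign. The Klein correspondence $(x,a)\mapsto x\wedge\ker(a)$ identifies $\cF(\KK^4)$ with $\cQ_2(H)$. The cups with parameter $t$ are the flags $c_{ij}(\pm t)$.

By Lemma~\ref{plane}(1) there is a subfield $\LL\supseteq B$ such that $c_{ij}(t)\in S$ if and only if $t\in\LL$. Let $\cA$ consist of the pairs $(x,a)$ which have $a=0$ or define a flag in $S$. We check the hypotheses of Lemma~\ref{horner}.

Property (A1) is clear. As $S$ contains the flags $(x_i,a_j)$, it contains all flags whose two entries have disjoint supports. This gives (A2). If $a$ has coordinates in $\LL$, then $\ker(a)$ is spanned by vectors $x_i$ and $x_i+tx_j$ with $t\in\LL$. So $(x,a)\in S$ for every $x\in\ker(a)$, which gives (A3).

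The flag in (A4) is the line $\la u_t,v_y\ra$, where
\begin{equation}\label{uv}
u_t=x_{13}+t(x_{14}+x_{23})+t^2x_{24},\qquad v_y=x_{12}+y(x_{14}-x_{23})+y^2x_{34}.
\end{equation}
Call a singular vector of $V$ \emph{complete} if all totally singular lines through it lie in $S$. These lines form a quadrangle $Q(4,\KK)$, whose hyperplane sections are maximal subspaces \cite{CoSh}.

Let $p,p'\in H$ be independent, orthogonal, complete and defined over $\LL$. Then $p+p'$ is complete. Indeed, the lines of $H$ through $p+p'$ lie in $S$ by the proof of (A3). So do all lines of a singular plane on $\la p,p'\ra$, and some such plane is not contained in $H$. Hence $x_{13}+x_{14}$, $x_{23}+x_{24}$ and their sum $u_1$ are complete.

Put $w^\pm=x_{14}-x_{23}\pm z$. In the quadrangle of lines through $w^\pm$, the subspace $S$ contains the lines to $x_{12},x_{34},x_{13},x_{24}$, which generate a hyperplane section. It also contains the line to $u_1$, which is outside that section. So $w^+$ and $w^-$ are complete.

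Now $x_{12},x_{34},w^+,w^-$ generate a grid which contains $v_y$ and is orthogonal to $u_t$. Thus $\la u_t,v_y\ra\in S$, and (A4) holds.

In characteristic $0$, Lemma~\ref{horner} shows that $\LL$ is algebraically closed in $\KK$. In characteristic $p$, taking $f=T^p$ and using (A2), it shows that $\KK^p\subseteq\LL$. In both cases $\LL=\KK$.
\end{proof}

\subsection{A generating set}

We now select diagrams. The choice is modelled on the classical basis of non-crossing matchings for the two-row representations of the symmetric group.

\begin{lemma}\label{zero}
Let $V=H\perp\la z\ra$ with $q(z)=1$, or let $V=H$ and $k\leq n-2$. There is a set $\cD(n,k)$ of diagrams made of cups, the same in both cases, such that every saturated subspace $S$ of $\cQ_k(V)$ containing $\cD(n,k)$ contains $\cQ_k(H)$. For finite $r$, its size is the coefficient of $x^k$ in $(1+x^2)^n/(1-x^2)^r$. For infinite $r$, its size is at most $r$.
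\end{lemma}
\begin{proof}
By Lemma~\ref{diag} we only need the diagrams made of cups. For odd $k$ there are none, so let $k=2m$.

Call the cups $[e_a\pm e_b]$ \emph{plain}. Give the \emph{mark} $*$ to the dotted cups with parameter $1$, and the mark $t$ to the undotted cups with parameter $t\in B$. A diagram is \emph{standard} if it is a sum of plain and marked cups. Its plain cups form a matching of $\{1,\dots,n\}$ with signed edges.

A matching is \emph{reduced} if all its signs are $+$, no two edges cross, and no unmatched index lies between the ends of an edge. There are $\binom ni-\binom n{i-1}$ reduced matchings with $i$ edges. For each multiset $\mu$ of $j\leq m$ marks and each reduced matching with $m-j$ edges, put in $\cD(n,k)$ one standard diagram with these data. There are $r+1$ marks, so the size of $\cD(n,k)$ is as stated.

In Steps 1 and 2 we prove, by induction on $j$, that all standard diagrams with $j$ marks lie in $S$.

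\emph{Step 1. Membership in $S$ depends only on $\mu$ and on the signed matching.} Take a marked cup and an unused index, and keep the other cups fixed. By induction, every plain cup on the three indices concerned gives a point of $S$. By Lemma~\ref{plane}(1), we may therefore replace the marked cup by any cup with the same mark on any two of these indices. For a mark in $B$ use the plane $\la e_a,e_b,e_c\ra$; for $*$ use the planes of the form $\la e_a,f_b,e_c\ra$. At least $2j+1$ indices are free of plain cups, so these moves connect any two placements of the marks.

\emph{Step 2. All signed matchings occur.} Fix $\mu$ and use induction on the number $i$ of edges, the case $i=0$ being clear. Inserting an edge $[e_c+e_{c+1}]$ in a reduced matching of the other indices gives a reduced matching. So, working modulo that cup, induction shows that all signed matchings containing $[e_c+e_{c+1}]$ occur in $S$.

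Let $\nu_c$ be the substitution $e_c\mapsto e_{c+1}$, $e_{c+1}\mapsto-e_c$. Suppose that a signed matching occurs in $S$ and does not join $c$ to $c+1$. Then its image under $\nu_c$ also occurs. If just one of $c,c+1$ is matched, this follows from Lemma~\ref{plane}(1). If both are matched, it follows from Lemma~\ref{local}(3). Each argument involves one unmatched index, which we can keep free of marks by Step 1.

These moves realize every permutation of the underlying matching. Moreover, when just one of $c,c+1$ is matched, $\nu_c^2$ changes the sign of a single edge. So the moves are transitive on signed matchings.

\emph{Step 3. All sums of $m$ cups lie in $S$.} Use induction on the number of cups which are neither plain nor marked. Keep all cups fixed except one of these, and apply Lemma~\ref{field} to its two indices and an unused one. If $V=H$ there is a second unused index $l$, and we take $z=e_l+f_l$.
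\end{proof}

We also need a reduction to hyperplanes, in the spirit of \cite{CGP2}.

\begin{lemma}\label{pascal}
Let $N\geq 2k+3$ and let $V'$ be a non-degenerate hyperplane of $V$ of Witt index greater than $k\ge1$. Let $\cX$ generate $\cQ_{k-1}(V')$. For each $Y\in\cX$ choose a point $Y^+\supset Y$ of $\cQ_k(V)$ with $Y^+\not\subseteq V'$. Then $\cQ_k(V')$ and the points $Y^+$ generate $\cQ_k(V)$.
\end{lemma}
\begin{proof}
Let $S$ be the subspace they generate. For $Y\in\cQ_{k-1}(V')$, the hyperplane $V'$ cuts a maximal subspace out of the polar space of $Y^\perp/Y$ \cite{CoSh}. So $S$ contains all or none of the points on $Y$ which are not in $V'$. Let $S'$ be the set of those $Y$ for which it contains all of them.

A line of $\cQ_{k-1}(V')$ spans a totally singular $k$-space $X$, and $X^\perp$ contains a singular vector $v\notin V'$. The map $Y\mapsto Y+\la v\ra$ takes this line onto a line of $\cQ_k(V)$. Hence $S'$ is a subspace. It contains $\cX$, so it is all of $\cQ_{k-1}(V')$.
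\end{proof}

\subsection{End of the proof of Theorem~\ref{T3}}\label{end}

\emph{Part 1.} Let $\cX_k$ be the set of diagrams $A+D$, where $A$ is spanned by $s$ coordinate vectors with distinct indices, $0\le s\le k$, and $D$ belongs to the copy of $\cD(n-s,k-s)$ on the other indices. Since
\[\sum_s\binom ns(2x)^s(1+x^2)^{n-s}=(1+x)^{2n},\]
we have $|\cX_k|=g(2n,k)$ for finite $r$. For infinite $r$ we clearly have $|\cX_k|\leq g(2n,k)$.

Let $k\leq n-2$. The members of $\cX_k$ through a coordinate vector $u$ give the corresponding set for $u^\perp/\la u\ra$. By induction on $k$, the subspace generated by $\cX_k$ is saturated. By Lemma~\ref{zero} it is $\cQ_k(H)$. Note that $\cX_k$ is defined over the prime field when $r=0$.

Next let $V=H\perp\la z\ra$ with $q(z)=1$, and $k<n$. Add to $\cX_k$ one point $Y^+\not\subseteq H$ on each $Y\in\cX_{k-1}$. The same induction shows that the subspace so generated is saturated. It contains $\cQ_k(H)$ by Lemma~\ref{zero}, hence it is $\cQ_k(V)$ by Lemma~\ref{pascal}. Now
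\begin{equation}\label{rec}
g(N,k)=g(N-1,k)+g(N-1,k-1),
\end{equation}
so $\gr(\cQ_k(V))\leq g(N,k)$. Up to rescaling $q$, this covers the case $N=2k+3$.

If $N>2k+3$, then $V$ has a non-degenerate hyperplane of Witt index greater than $k$. The same bound follows by induction on $N$, from Lemma~\ref{pascal} and \eqref{rec}. Lemma~\ref{span} and \eqref{basic} complete the proof.

\emph{Part 2.} The bound $\gr(\cQ_n(V))\leq2^n$ is proved in \cite{CGP2}. Let $C$ be the Clifford algebra of $q$. For a totally singular subspace $Y$ with basis $y_1,\dots,y_j$, the right ideal $C_Y=y_1\cdots y_jC$ has dimension $2^{N-j}$. If $u,v\in Y^\perp$ are singular and $b(u,v)\neq0$, the relation $uv+vu=b(u,v)$ gives
\[C_{Y+\la u\ra}+C_{Y+\la v\ra}=C_Y .\]
So the ideals of two collinear points of $\cQ_n(V)$ span those of all points on their line. The same identity shows that the ideals of all points span $C$. Hence the ideals of a generating set span $C$, and such a set has at least $2^N/2^{N-n}=2^n$ elements.\qed

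\section{Exceptional Grassmannians}\label{exc}

Let $\Gamma=X_{n,k}(\KK)$. Let $W$ be the Weyl group, $s=s_k$, and $W_k$ the subgroup generated by the other simple reflections. We write $\delta$ for the Weyl distance between chambers. The distance between two points of $\Gamma$ is a double coset of $W_k$. In this section an \emph{involution} is any $w\in W$ with $w^2=1$.

We shall construct subspaces consisting of the points which are close to their Galois conjugates. The combinatorics used in Lemma~\ref{panels} is familiar from the work of Richardson and Springer on symmetric varieties \cite{RS}.

\begin{definition}
A \emph{barrier} is a non-empty subset $I\subseteq W$ such that:
\begin{enumerate}
\item[(B1)] $I$ is a union of double cosets of $W_k$ and is closed downwards in the Bruhat order;
\item[(B2)] if an involution $w\in I$ commutes with $s$, then $ws\in I$;
\item[(B3)] some reflection does not belong to $I$.
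\end{enumerate}
\end{definition}

\subsection{Existence of barriers}

\begin{lemma}\label{barrier}
Each of the types \eqref{nine} admits a barrier.
\end{lemma}
\begin{proof}
Consider type $E$ first, with roots of squared length $2$. Let $\lambda$ be the $k$-th fundamental weight and $\alpha$ the $k$-th simple root. We regard the root lattice of $E_7$ as a sublattice of the root lattice $\Lambda$ of $E_8$.

Define the \emph{level} of $w$ as $h(w)=(\lambda,\lambda-w\lambda)$. It is constant on double cosets. If $\beta$ is a positive root and $s_\beta w>w$, then
\[h(s_\beta w)-h(w)=(\lambda,\beta)(w\lambda,\beta)\geq0,\]
and equality forces $s_\beta w\in W_kwW_k$. Thus (B1) holds for each of the following sets:
\[
\begin{array}{l|c|l}
\text{type}&2(\lambda,\lambda)&I\\ \hline
E_{6,4}&12&\{w:h(w)\leq6\}\\
E_{7,5}&15&\{w:h(w)\leq7\}\\
E_{7,4},\ E_{8,6},\ E_{8,5}&24,\ 24,\ 40&I_8\\
E_{8,3},\ E_{8,4}&28,\ 60&I_{12}
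\end{array}
\]
where
\[I_m=\{w:h(w)<m\}\cup\{w:h(w)=m,\ \lambda+w\lambda\in4\Lambda\}.\]
The reflection in the highest root has level $9$ in the first two rows and at least $16$ in the other two. So (B3) holds.

Let $w\in I$ be an involution commuting with $s$. Then $w\alpha=\pm\alpha$ and $h(ws)=h(w)\pm1$, with the same sign. Only the case $w\alpha=\alpha$ needs attention. An involution is a product of reflections in mutually orthogonal roots of its $(-1)$-eigenspace. Hence $w'=ws$ is the product of the reflections in mutually orthogonal roots $\beta_i$, $i\in J$, one of which is $\alpha$. With $d_i=(\lambda,\beta_i)$ we have
\[h(w')=\sum_{i\in J}d_i^2,\qquad\text{and } d_i=1\text{ for some }i\in J.\]

For $E_{6,4}$ we must exclude $h(w')=7$. In $E_6$ there are at most four mutually orthogonal roots, and the sum of four such roots is twice a root. Level $7$ would require the $|d_i|$ to be $2,1,1,1$, whose sum is odd. This is impossible.

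In the other cases extend the $\beta_i$ to eight mutually orthogonal roots of $E_8$. Recall that $\Lambda$ consists of the vectors $\frac12\sum c_i\beta_i$ such that $(c_i)$ is an integer vector which reduces modulo $2$ to a word of the extended Hamming code. The words have weight $0$, $4$ or $8$, and the complement of a word is a word.

For $E_{7,5}$ we must exclude $h(w')=8$. Choose $\beta_8$ orthogonal to $E_7$. Then $\lambda+\frac12\beta_8\in\Lambda$, and this vector equals $\frac12\sum d_i\beta_i$ with $d_8=1$. If $h(w')=8$, then exactly four of the $d_i$ with $i\in J$ are odd. As $8\notin J$, all eight $d_i$ are odd. So $|J|=4$ and $h(w')\equiv4\pmod 8$, a contradiction.

In the last two rows write $\lambda=\frac12\sum_{i=1}^8 d_i\beta_i$. By the table,
\begin{equation}\label{cong}
\sum_{i=1}^8d_i^2=2(\lambda,\lambda)\equiv m\pmod{16},\qquad 2(\lambda,\lambda)>m .
\end{equation}
Since $(\lambda+w\lambda,\alpha)=2$, we have $\lambda+w\lambda\notin4\Lambda$, and so $h(w)<m$. We may assume $h(w')=m$.

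If all $d_i$ were odd, reduction modulo $8$ would give $m=8$ and $|J|=8$, against the inequality in \eqref{cong}. So exactly four $d_i$ are odd. As $4$ divides $m$, their indices all lie in $J$. By \eqref{cong},
\[\sum_{i\notin J}(d_i/2)^2\equiv0\pmod4 .\]
Hence the set of $i\notin J$ with $d_i/2$ odd is either empty or the complement of the four odd positions. It is a word of the code, so $\lambda+w'\lambda=\sum_{i\notin J}d_i\beta_i\in4\Lambda$. This proves (B2).

Finally, $W(F_4)$ embeds in $W(E_6)$, preserving the Bruhat order, with simple reflections $s_2$, $s_4$, $s_3s_5$, $s_1s_6$. The Coxeter diagram $F_4$ is symmetric, so for either middle node we may assume that $s$ is sent to $s_4$. The reflection in the highest root of $E_6$ is a reflection of $W(F_4)$. Therefore the barrier for $E_{6,4}$ meets $W(F_4)$ in a barrier.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}}

Fix a barrier $I$. Call two chambers, or two points, \emph{close} if their distance lies in $I$. By (B1), two chambers are close exactly when their points are.

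\begin{lemma}\label{panels}
Let $\pi,\pi'$ be $k$-panels, with distinct chambers $c_1,c_2\in\pi$ and distinct chambers $c'_1,c'_2\in\pi'$. Suppose that $\delta(c_1,c_1')$ and $\delta(c_2,c_2')$ are involutions belonging to $I$. Then every chamber of $\pi$ is close to every chamber of $\pi'$.
\end{lemma}
\begin{proof}
The distances from $\pi$ to $\pi'$ form a double coset $\la s\ra u\la s\ra$, where we take $u$ of minimal length. This double coset contains an involution, so it is closed under inversion and $u$ is an involution. By (B1), $u\in I$. If $su=us$, we are done by (B2).

Otherwise the double coset is $\{u,su,us,sus\}$. Its involutions are $u$ and its greatest element $sus$. Only one pair in $\pi\times\pi'$ is at distance $u$. So one of the two given pairs is at distance $sus$, and (B1) applies.
\end{proof}

Let $\sigma$ be a non-trivial automorphism of $\KK$. We note that
\begin{equation}\label{far}
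\text{some point $P$ is not close to $\sigma P$.}
\end{equation}
Indeed, choose a positive root $\beta$ with $s_\beta\notin I$ and an element $t$ with $\sigma t\neq t$. If $c$ is the image of the fundamental chamber under the root element $x_{-\beta}(t)$, then $\delta(c,\sigma c)=s_\beta$.

\emph{Part 1.} Let $\sigma$ generate the Galois group of $\KK/\KK_0$. Then $\delta(c,\sigma c)$ is an involution for every chamber $c$. By Lemma~\ref{panels} with $\pi'=\sigma\pi$, the points $P$ close to $\sigma P$ form a subspace. It contains $X_{n,k}(\KK_0)$, and it is proper by \eqref{far}.

\emph{Part 2.} For an arbitrary automorphism $\sigma$, the distance $\delta(c,\sigma c)$ need not be an involution. We recover the symmetry by placing each Galois orbit in a suitable irreducible variety.

Let $T$ be the projective variety of pairs $(c_1,c_2)$ of chambers in a common $k$-panel. Embed it in some $\mathbb P^e$ over the prime field. By (B1) closeness is a Zariski closed condition. So
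\[R=\{((c_1,c_2),(c_1',c_2'))\in T\times T:\ c_i\text{ is close to }c_i'\text{ for }i=1,2\}\]
is the zero set in $\mathbb P^e\times\mathbb P^e$ of forms of some bidegree $(D,D)$. Fix a prime $\ell>D^e$ different from $\ch(\KK)$.

Take any finite set of points of $\Gamma$. It is defined over a finitely generated subfield of $\KK$. Adjoin to this subfield a transcendence basis of $\KK$ over it, and call the result $\KK_0$. A finitely generated field has a separable extension of degree $\ell$, hence so does $\KK_0$. Thus a Sylow pro-$\ell$ subgroup $\Sigma$ of $\mathrm{Aut}(\KK/\KK_0)$ is non-trivial. Put
\[S=\{P:\ P\text{ is close to }\sigma P\text{ for all }\sigma\in\Sigma\}.\]
This set contains the given points, and it is proper by \eqref{far}. It remains to prove that it is a subspace.

Let $c_1\neq c_2$ be chambers of a $k$-panel $\pi$ whose points lie in $S$. Let $O\subseteq T$ be the $\Sigma$-orbit of $(c_1,c_2)$. Then $O\times O\subseteq R$. Let $Z$ be the common zero set of all forms of degree $D$ which vanish on $O$. Treating the two variables one after the other, we obtain $Z\times Z\subseteq R$.

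By B\'ezout's inequality, $Z$ has at most $D^e$ irreducible components. The group $\Sigma$ permutes them in orbits whose sizes are powers of $\ell$, so it fixes each of them. Consequently $O$ lies in a single component $Z_0$.

On a dense open subset of the irreducible variety $Z_0\times Z_0$, the distances between the first chambers and between the second chambers take constant values $w_1,w_2\in I$. Interchanging the two factors shows that $w_i=w_i^{-1}$. The two chambers of a general member of $Z_0$ are distinct, since $c_1\ne c_2$. By Lemma~\ref{panels}, for a general element of $Z_0\times Z_0$ all chambers of the first panel are close to all chambers of the second.

This last condition is closed, because the map from chambers to $k$-panels is open. It therefore holds on all of $Z_0\times Z_0$, and in particular for $\pi$ and $\sigma\pi$ with $\sigma\in\Sigma$. So the whole line defined by $\pi$ lies in $S$.\qed

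\section{The case $\KK=\overline{\FF}_p$}\label{clos}

From now on $\KK=\overline{\FF}_p$ with $p$ odd, $\Gamma=X_{n,k}(\KK)$, and $\lambda$ is the $k$-th fundamental weight. Let $P_0$ be the point of the fundamental chamber. \emph{Rational} means defined over $\FF_p$.

\subsection{The embedding rank}

\begin{lemma}\label{finite}
If there are $\nu$ positive roots, then $\er(\Gamma)\leq|W|\,p^\nu$.
\end{lemma}
\begin{proof}
By \cite{KS}, the universal embedding exists. It is then the universal cover, in the sense of Ronan \cite{Ro}, of the embedding in the Weyl module of highest weight $\lambda$. Its space $M$ is generated by the vectors representing points, subject only to the linear relations which hold on lines. So $G(\KK)$ acts linearly on $M$.

Let $v\in M$ represent $P_0$, and put $y_\beta(t)=x_{-\beta}(t)-1$ for $\beta>0$. For every simple root $\beta$ we have
\begin{equation}\label{lin}
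y_\beta(t)v=t\,y_\beta(1)v .
\end{equation}
For the $k$-th simple root this is a relation on a line, and for the others both sides vanish.

Let $\FF\subset\KK$ be a finite field, and let $U$ be the $p$-group generated by the $x_{-\beta}(t)$ with $\beta>0$ and $t\in\FF$. In the manner of \cite{Qu}, filter the group algebra $\KK U$ by letting its $m$-th term be spanned by the products of elements $y_\beta(t)$ of total height at least $m$. The filtration is finite, as the augmentation ideal is nilpotent.

In the graded algebra the symbols $\bar y_\beta(t)$ are additive in $t$ and have zero $p$-th power. By Chevalley's commutator formula,
\[[\bar y_\beta(t),\bar y_\gamma(t')]=N_{\beta\gamma}\,\bar y_{\beta+\gamma}(tt'),\]
where $N_{\beta\gamma}\in\{\pm1,\pm2\}$ if $\beta+\gamma$ is a root, and the right side is $0$ otherwise. Write $\bar y_\beta(t)=\sum_\sigma\sigma(t)Y_{\beta,\sigma}$, with $\sigma$ running over $\mathrm{Aut}(\FF)$. By independence of characters, elements with different $\sigma$ commute and $[Y_{\beta,\sigma},Y_{\gamma,\sigma}]=N_{\beta\gamma}Y_{\beta+\gamma,\sigma}$. Also $Y_{\beta,\sigma}^p=0$.

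Let $\bar v$ be the generator of the graded module of $\KK U\cdot v$. For $\sigma\ne1$, equation \eqref{lin} gives $Y_{\beta,\sigma}\bar v=0$ when $\beta$ is simple. As $p$ is odd, this follows for all $\beta$. So the graded module is spanned by the ordered monomials in the $Y_{\beta,1}$ with exponents less than $p$, applied to $\bar v$. Hence $\dim(\KK U\cdot v)\leq p^\nu$.

The Weyl translates of $UP_0$ cover $X_{n,k}(\FF)$, so this set spans at most $|W|p^\nu$ dimensions of $M$. The bound does not depend on $\FF$.
\end{proof}

\subsection{Root curves}

By Theorem~\ref{T2} and Lemma~\ref{finite}, it remains to show that $\Gamma$ is finitely generated when its type is not in \eqref{nine}. For the classical types and for $F_{4,4}$ this follows from Theorem~\ref{T3} and the results of \cite{Bl,BB,BC,CS,DSV} quoted in the Introduction.

So let $\Gamma$ be $F_{4,1}(\KK)$, or of type $E$ and not in \eqref{nine}. Let $S$ be the subspace generated by the finitely many rational points. It is $G(\FF_p)$-invariant. We shall prove that $S=\Gamma$.

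For a positive long root $\beta$, call the closure of $\{x_{-\beta}(t)P_0:t\in\KK\}$ a \emph{root curve}, of degree $\la\lambda,\beta^\vee\ra$. It suffices to show that all root curves lie in $S$. Indeed, the highest root subgroup is normal in the Borel subgroup. By the Bruhat decomposition it then maps every rational point into $S$, and so it stabilizes $S$. Together with $G(\FF_p)$ it generates $G(\KK)$.

The group $W_k$ is transitive on the long roots of a given positive degree \cite{ABS}. So one curve of each degree is enough. Curves of degree $1$ are rational lines.

Suppose that degree $2$ occurs. Then $\lambda$ restricts to a root on some subsystem $D_4$. For $F_{4,1}$ take the long roots. In type $E$, inspection shows that $k$ is the adjoint node of a subdiagram of type $D$ or $E$, and we take a $D_4$ through the highest root of that subdiagram. The corresponding orbit of $P_0$ is a subgeometry $D_{4,2}(\KK)$. It is generated by its rational points, by Subsection~\ref{end}. Hence the curves of degree $2$ lie in $S$.

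Higher degree occurs only for $E_{7,3}$, $E_{8,7}$ and $E_{8,2}$, and there the degree is at most $3$. Let $\lambda'$ be the third fundamental weight of $E_7$, and let $\theta$ be a root of $E_8$ orthogonal to $E_7$. Then $\lambda'$ and $\lambda'+\theta$ are primitive vectors of $\Lambda$ of squared lengths $6$ and $8$. They are therefore conjugate to the seventh and second fundamental weights of $E_8$. So $E_{8,7}(\KK)$ and $E_{8,2}(\KK)$ contain rational subgeometries $E_{7,3}(\KK)$ through a root curve of degree $3$.

The following lemma thus completes the proof of Theorem~\ref{T1}.

\subsection{The Grassmannian $E_{7,3}$}

\begin{lemma}
In $E_{7,3}(\KK)$ the root curves of degree $3$ lie in $S$.
\end{lemma}
\begin{proof}
The points of $\Gamma$ are the lines of the long root geometry, that is, the $2$-spaces of root elements in the Lie algebra $\mathfrak g$. The lines of $\Gamma$ are the planar pencils.

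Under a rational root subgroup $\SL_2$ and its centralizer of type $D_6$ we have
\[\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{so}_{12}\oplus(\KK^2\otimes\Delta),\]
where $\Delta$ is a half-spin module. We claim that
\begin{equation}\label{doublet}
u\otimes L\in S\quad\text{for all $0\ne u\in\KK^2$ and all lines $L$ of pure spinors in $\Delta$.}
\end{equation}
For rational $L$, the points $u\otimes L$ form a $G(\FF_p)$-conjugate of a root curve of degree $2$. For fixed $u$ they form a subgeometry $D_{6,4}(\KK)$, which is generated by the rational $L$ (Subsection~\ref{end}). This proves \eqref{doublet}.

Now write $\mathfrak g=\mathfrak{sl}_8\oplus\bigwedge^4\KK^8$. The root vectors are the $x_i\otimes a_j$ and the $x_{ijhl}=x_i\wedge x_j\wedge x_h\wedge x_l$. For a flag $(x,a)$ supported on the first four coordinates put
\[L(x,a)=\la x\otimes a,\ x\otimes a_5\ra .\]
The points $L(c_{12}(t))$, together with two rational points, form a Weyl conjugate of a root curve of degree $3$. So it is enough to verify (A1)--(A4) of Lemma~\ref{horner}, with $\LL=\FF_p$, for the set of pairs with $a=0$ or $L(x,a)\in S$.

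Property (A1) is clear. In (A3) and (A2) we apply \eqref{doublet} to the root of $x_{1238}$. The corresponding $D_6$ contains the group $\SL_3$ acting on $\la x_1,x_2,x_3\ra$.

(A3) Using $\SL_4(\FF_p)$, we may assume $a=a_4$. Then $L(x,a)$ is $\SL_3$-conjugate to $\la x_1\otimes a_4,x_1\otimes a_5\ra$. The roots of these two vectors have product $1$ with that of $x_{1238}$, so \eqref{doublet} applies.

(A2) By symmetry we may assume $i=4$. Write $x=x'+cx_4$ with $x'\in\la x_1,x_2,x_3\ra$. Choose $g\in\SL_3$ taking $(x_1,a_3)$ to $(x',a)$, and put
\[
\begin{array}{lll}
X_1=x'\otimes a,&X_2=x_4\otimes a,&X_3=g\,x_{1248},\\
A_1=-x_4\otimes a_5,\quad&A_2=x'\otimes a_5,\quad&A_3=\pm g\,x_{1467}.
\end{array}
\]
Up to sign, these are the images under $g$ of root vectors belonging to three pairs of orthogonal roots with the same sum. So, for a suitable sign in $A_3$, they form a hyperbolic basis of a $6$-space whose singular vectors are root elements. This gives a subgeometry $\cF(\la X_1,X_2,X_3\ra)$ of $\Gamma$, in which $L(x,a)$ is the flag $(X_1+cX_2,A_2-cA_1)$. We use the terminology of Lemma~\ref{plane}.

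The line $A_1$ is full. Indeed $A_1$ is a rational root element, and the points of $\Gamma$ through it form a half-spin geometry, which is generated by an apartment.

The roots of $x_4\otimes a_3$ and $x_{1467}$ have product $-1$ with that of $x_{1238}$. So \eqref{doublet} applies to $(X_2,A_3)$ and to its $\SL_2$-orbit. This orbit consists of $(X_2,A_3)$, $(X_3,A_2)$ and all $c_{23}(t)$. Hence every point of the line $A_1$ is full.

Suppose $L(x,a)\in S$. The rational automorphism $\exp(\mathrm{ad}\,x_{4567})$ fixes $x\otimes a$ and sends $x\otimes a_5$ to $x\otimes a_5\pm A_3$. So the point $X_1+cX_2$ is full. The rational transvection $x_1\mapsto x_1+x_4$ shows that $L(x+x_4,a)\in S$, so $X_1+(c+1)X_2$ is full as well.

All points of one line and two further points are now full. Hence the whole plane is full, and (A2) follows.

(A4) All subsystems $A_3$ of $E_7$ are conjugate. So our $\mathfrak{sl}_4$ is a subalgebra $\mathfrak{so}_6$ of a rational subalgebra $\mathfrak{so}_{12}$ of type $D_6$. Thus $\bigwedge^2\KK^4$ is a subspace of the natural module $V_{12}$.

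For the flag in (A4), the element $x\otimes a$ is a multiple of $u\wedge v$, where $u=u_t$ and $v=v_y$ are as in \eqref{uv}. The element $\psi=x\otimes a_5$ lies in a half-spin summand of $\mathfrak g$ and is annihilated by Clifford multiplication by $u$. This is clear from the weights when $(x,a)$ is a coordinate flag, and it follows in general by the action of $\SL_4$.

Choose a rational vector $z\in V_{12}$ orthogonal to $\bigwedge^2\KK^4$ with $q(z)=-1$. Then
\[V_4=\la x_{13},\ x_{24},\ x_{14}+x_{23},\ z\ra\]
is a rational hyperbolic space which contains $u$ and is orthogonal to $v$. Its spin group is the product of two rational root subgroups $\SL_2$. Let $\KK^2\otimes\Delta'$ and $\KK^2\otimes\Delta''$ be the corresponding summands of $\mathfrak g$.

Write $u=u'\otimes u''$ in $V_4=\KK^2\otimes\KK^2$. Then $u\wedge v$ lies in both $u'\otimes\Delta'$ and $u''\otimes\Delta''$. Split $\psi=\psi'+\psi''$ according to the two half-spin modules of $V_4$. Both parts are annihilated by $u$, so $\psi'\in u'\otimes\Delta'$ and $\psi''\in u''\otimes\Delta''$.

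An element of the spin group which multiplies $u'$ by $c$ and $u''$ by $c^{-1}$ fixes $u\wedge v$ and sends $\psi$ to $c\psi'+c^{-1}\psi''$. Taking Zariski closures, we see that $\la u\wedge v,\psi',\psi''\ra$ consists of root elements.

If $\psi'$ or $\psi''$ vanishes, then \eqref{doublet} applies directly to $L(x,a)$. Otherwise it applies to $\la u\wedge v,\psi'\ra$ and $\la u\wedge v,\psi''\ra$, and $L(x,a)$ lies in their pencil. This proves (A4).
\end{proof}

\end{document}
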